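\documentclass[aps,prb,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Electronic Ladders with SO(5) Symmetry: Energy Gaps and
       Correlations at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $SO(5)$ symmetric ladder of Scalapino, Zhang and Hanke
with $t_\perp>2t_\parallel$ has a unique ground state and a gap of at least
$2t_\perp-4t_\parallel$ for all rung interactions with $V\ge0$ and
$2U+V\ge0$, however strong.  In this range the electron and superspin
correlations obey explicit exponential bounds which do not depend on the
interaction or the temperature.  The proof rests on a Lee--Yang theorem for
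fermions whose interaction involves any number of squared bilinears.  This
theorem strictly extends the known class of fermionic Lee--Yang
Hamiltonians.  It also yields a gap in staggered fields throughout the half
plane $U+2V\ge0$, and the exact boundary of the band insulator on the line
$V=-2U>0$.
\end{abstract}
\maketitle

%=====================================================================
\section{Introduction}

Enlarged symmetries often make it possible to treat competing orders of
correlated electrons on an equal footing.  A prominent example is the
$SO(5)$ theory, in which antiferromagnetism and $d$-wave pairing are
components of one superspin \cite{Zhang}.  Scalapino, Zhang and Hanke (SZH)
realized this symmetry in a two-leg ladder with hopping amplitudes
$t_\parallel$, $t_\perp$ and two rung interactions $U$, $V$ \cite{SZH}.  At
strong coupling they found an Ising-like phase $I$ for $0\le V\le-2U$, a rung
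singlet phase $II$ and a superspin phase $III$.  The model and its relatives
have since been studied by bosonization \cite{LBF,FMS} and numerically
\cite{Duffy,Eder,FMS}, and conditions for the absence of a sign problem are
known \cite{WuZhang}.

The passage from weak to strong coupling was addressed by Frahm and
Stahlsmeier (Ref.~\onlinecite{FS}, FS below).  They constructed matrix
product states which are exact ground states of modified ladders, and used
them as trial states for the SZH model with $t_\perp\ge2t_\parallel$.  In the
resulting phase diagram the phases $I$ and $II$ extend down to weak coupling,
and the correlation length diverges where they meet.  At intermediate
coupling a region dominated by $SO(5)$ quartets appears, for which FS point
out that the ansatz is inaccurate.  General stability theorems
\cite{Hastings,DRS} guarantee a gap only when the interaction is small
compared with the band gap.

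A route to arbitrary coupling has opened recently.  The Lee--Yang property
implies a spectral gap for quantum spin systems in a field
\cite{RT,BGLW,Wei}.  Rayudu, Misawa, Zhao and Takahashi
(Ref.~\onlinecite{RMZT}, RMZT below) have proved a Lee--Yang theorem for
fermions, together with a gap $h/8$ in a field $h$.  Their interactions are
sums of products of \emph{two} bilinears from a certain cone, which covers
Hubbard-type couplings.  The $SO(5)$ interaction is in general not of this
form.  It contains a sum of squares of seven bilinears, only one of which
lies in the cone.  The difficulty resembles that of classical $O(N)$ magnets
with $N\ge4$, for which Lee--Yang theorems have just been announced
\cite{ON}.

In the present work we prove a fermionic Lee--Yang theorem for any number of
such squares and improve the gap $h/8$ to the optimal value $h$.  For the
unmodified SZH ladder in the wedge
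\begin{equation}
  V\ge0,\qquad 2U+V\ge0,
\label{wedge}
\end{equation}
which contains the whole repulsive quadrant, it follows that the interaction
never reduces the band gap.  For $t_\perp>2t_\parallel$ the wedge is therefore
a single gapped phase, up to and including its border with phase $I$.  In the
part $0\le V<U/2$ the Hamiltonian, written in the band basis, provably lies
outside the class of RMZT.

Section \ref{sec:rung} expresses the rung interaction through squares of
bilinears, and Section \ref{sec:hop} adds the hopping between rungs.  The
Lee--Yang theorem and its consequences for the spectrum are proved in Section
\ref{sec:LY}.  In Section \ref{sec:phase} we apply them to the gap, the
correlation functions, staggered fields and the line $V=-2U$.  Section
\ref{sec:sum} summarizes what is settled and what remains open.

%=====================================================================
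\section{Electronic States and Operators on a Rung}
\label{sec:rung}

Let $c_\sigma$ and $d_\sigma$ annihilate electrons on the two sites of a
rung.  The SZH interaction is
\begin{align}
 W={}&U\left[(n_{c\uparrow}-\tfrac12)(n_{c\downarrow}-\tfrac12)
      +(n_{d\uparrow}-\tfrac12)(n_{d\downarrow}-\tfrac12)\right]\nonumber\\
   &+V(n_c-1)(n_d-1)+4(U+V)\,\vec S_c\cdot\vec S_d .
\end{align}
With $D^\dagger=c^\dagger_\uparrow d^\dagger_\downarrow
-c^\dagger_\downarrow d^\dagger_\uparrow$, its eigenstates are the following.
\begin{itemize}
\item The singlet $|\Omega\rangle=D^\dagger|{\rm empty}\rangle/\sqrt2$ has
energy $-\frac72U-3V$.
\item The singlets $|\pm\rangle=(c^\dagger_\uparrow c^\dagger_\downarrow\pm
d^\dagger_\uparrow d^\dagger_\downarrow)|{\rm empty}\rangle/\sqrt2$ have
energy $\frac12U-V$.
\item The quintet has energy $\frac12U+V$.  It consists of the empty rung, the
full rung and the spin triplet, whose $S^z=0$ member we call $|t\rangle$.
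\item The two quartets, which comprise the states with an odd number of
electrons, have energy $0$.
\end{itemize}
We write $\hat P_\Omega$, $\hat P_\pm$, $\hat P_t$, $\hat P_5$ and $\hat P_4$
for the corresponding projectors, the last one covering both quartets.

For each spin direction introduce the leg pseudospin
$\tau^\mu_\sigma=\frac12(c^\dagger_\sigma,d^\dagger_\sigma)\,\sigma^\mu\,
(c_\sigma,d_\sigma)^T$, and set
\begin{equation}
 T=-\tau^x_\uparrow-\tau^x_\downarrow,\quad
 j=\tau^y_\uparrow+\tau^y_\downarrow,\quad
 q=\tau^z_\uparrow+\tau^z_\downarrow,\quad
 m=\tau^y_\uparrow-\tau^y_\downarrow .
\end{equation}
These are the hopping, the current, the charge imbalance and the spin current
across the rung.  The superspin has the components
\begin{equation}
 n^1=\tfrac12(D^\dagger+D),\quad (n^2,n^3,n^4)=\vec S_c-\vec S_d,\quad
 n^5=\tfrac i2(D^\dagger-D).
\end{equation}
The states $|\Omega\rangle,|\pm\rangle$ form the Cartesian triplet of the two
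pseudospins and $|t\rangle$ is their singlet.  The other four even states
carry no pseudospin, and the odd states carry a single pseudospin $\frac12$.
Hence
\begin{equation}
\begin{aligned}
 T^2&=\hat P_\Omega+\hat P_++\tfrac14\hat P_4,&\qquad
 j^2&=\hat P_\Omega+\hat P_-+\tfrac14\hat P_4,\\
 q^2&=\hat P_++\hat P_-+\tfrac14\hat P_4,&
 m^2&=\hat P_++\hat P_t+\tfrac14\hat P_4 .
\end{aligned}
\label{squares}
\end{equation}
The operator $(\vec S_c-\vec S_d)^2$ equals $3$ on $|\Omega\rangle$, $1$ on the
triplet and $\frac34$ on odd states.  The operator $\frac12\{D,D^\dagger\}$
equals $2$ on $|\Omega\rangle$, $1$ on the empty and the full rung and
$\frac12$ on odd states.  Both vanish on the remaining states, so that
$\sum_a(n^a)^2=5\hat P_\Omega+\hat P_5+\frac54\hat P_4$.

Now define
\begin{equation}
 F_7=\tfrac74-T^2-j^2-\sum_{a=1}^5(n^a)^2,\qquad
 F_3=\tfrac34-T^2-j^2-q^2 .
\end{equation}
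Both vanish on odd states.  The operator $F_7$ equals $-\frac{21}4$ on
$|\Omega\rangle$ and $\frac34$ on the other even states, so it is the $SO(7)$
invariant interaction of Fidkowski and Kitaev \cite{FK}.  The operator $F_3$
equals $-\frac54$ on the three singlets and $\frac34$ on the quintet.
Comparing eigenvalues we obtain
\begin{equation}
 W=\frac{2U+V}{3}\,F_7+V\,F_3 .
\label{decomp}
\end{equation}
The wedge (\ref{wedge}) is the region where both coefficients are
nonnegative.

%=====================================================================
\section{Coupling of neighboring rungs}
\label{sec:hop}

We place $L$ rungs on the vertices of a finite graph with coordination
numbers at most $\nu$.  The ladder has $\nu=2$ and the square bilayer has
$\nu=4$.  The Hamiltonian is $H=H_0+\sum_xW(x)$, where
\begin{equation}
 H_0=4t_\perp\sum_xT(x)-2t_\parallel\sum_{\langle x,y\rangle,\sigma}
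 \left[c^\dagger_\sigma(x)c_\sigma(y)+d^\dagger_\sigma(x)d_\sigma(y)
 +{\rm H.c.}\right]
\end{equation}
and $t_\perp,t_\parallel\ge0$.  It is $SO(5)$ invariant if the graph is
bipartite \cite{SZH}.

In terms of the antibonding and bonding orbitals
$a_\sigma=(c_\sigma-d_\sigma)/\sqrt2$ and
$b_\sigma=(c_\sigma+d_\sigma)/\sqrt2$ we define the \emph{band modes}
\begin{equation}
 (f_1,f_2,f_3,f_4)=(a_\uparrow,a_\downarrow,
 b^\dagger_\uparrow,b^\dagger_\downarrow).
\label{modes}
\end{equation}
Their vacuum is the band insulator $|{\rm BI}\rangle$, in which all bonding
orbitals are filled, and $T=\frac12(\sum_\alpha f^\dagger_\alpha f_\alpha-2)$.
For any set of modes, any matrix $A$ and any antisymmetric matrix $B$ we use
the notation
\begin{equation}
 K(A)=\sum_{ik}A_{ik}f^\dagger_if_k-\tfrac12\Tr A,\qquad
 \Pi(B)=\tfrac12\sum_{ik}B_{ik}f^\dagger_if^\dagger_k+{\rm H.c.}
\end{equation}
Then $H_0=K(A_0)$, where $A_0$ is $2t_\perp$ minus (for particles) or plus
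(for holes) $2t_\parallel$ times the adjacency matrix.  In particular
\begin{equation}
 A_0\ge\Delta\equiv2t_\perp-2\nu t_\parallel .
\label{Delta}
\end{equation}

In the band modes $j$, $q$, $m$ and $n^a$ are pairing terms.  We call an
operator \emph{elementary} if it has the form
\begin{equation}
 Y=f^\dagger f+f'^\dagger f'-1+i\,(f^\dagger f'^\dagger+f'f),
\label{elem}
\end{equation}
where $f,f'$ are orthonormal linear combinations of the $f_i$.  It satisfies
$Y^2=0$.  Up to a factor these are the building blocks of RMZT.  Let
$\mathcal C$ be the cone of nonnegative linear combinations of elementary
operators.  We show in Appendix \ref{app:pair} that
\begin{equation}
 T+iG\in\mathcal C
\label{cone}
\end{equation}
if $G$ is a linear combination of $(j,n^1,\dots,n^5)$ or of $(j,q)$ whose
coefficients form a real unit vector, and also if $G=\pm m$.

%=====================================================================
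\section{Extensions of the Lee--Yang theorem}
\label{sec:LY}

In this section $f_1,\dots,f_M$ are arbitrary fermion modes with vacuum
$|0\rangle$ and total number $\mathcal N$.  Let $\mathcal Y\supset\mathcal C$
be the real vector space of operators $K(A)+i\Pi(B)$ with $A=A^\dagger$.  We
say that $Y_0,\dots,Y_N\in\mathcal Y$, $N\ge1$, form a \emph{Lorentz family}
if
\begin{equation}
 Y_0+\sum_{k=1}^Ne_kY_k\in\mathcal C\quad
 \text{for every real unit vector }\vec e .
\end{equation}
A Hamiltonian, Hermitian or not, is called \emph{admissible} if up to a
constant
\begin{equation}
 H=K(A)+\Pi(B)+\sum_\alpha g_\alpha
 \Big(-Y_{\alpha0}^2+\sum_{k=1}^{N_\alpha}Y_{\alpha k}^2\Big),
\label{adm}
\end{equation}
where $A+A^\dagger\ge0$, $g_\alpha\ge0$, and each $\alpha$ labels a Lorentz
family.

For $N=1$ the bracket equals $-\frac12\{Y,Y'\}$ with $Y,Y'\in\mathcal C$.  This
case contains the class of RMZT, whose interactions $-(YY'+{\rm H.c.})$ differ
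from such terms by a pairing term.  By (\ref{cone}), $F_7$ and $F_3$ come from
Lorentz families with $Y_0=T$ and $N=6$ and $N=2$, respectively.  Thus
$\sum_xW(x)$ is admissible in the wedge (\ref{wedge}).

\subsection{Gaussian states}

For antisymmetric $Z$ let
$|Z\rangle=\exp(\frac12\sum Z_{ik}f^\dagger_if^\dagger_k)|0\rangle$.  Let
$\mathcal G$ be the set of nonzero multiples of the states $|Z\rangle$ with
operator norm $\|Z\|\le1$.  We first show:

\emph{(A) The operator $e^{-X}$ maps $\mathcal G$ into itself if
$X=K(A)+\Pi(B)$ with $A+A^\dagger\ge0$, and also if $X=zY$ with $Y$
elementary and $\re z\ge0$.}

The first case includes $e^{isY}$ for all $Y\in\mathcal Y$ and real $s$.  The
proof uses the indefinite form that also underlies the free fermion theorem
of RMZT.  For $\gamma=\sum_i(u_if_i+w_if^\dagger_i)$ put
$\eta(\gamma)=|u|^2-|w|^2$.  A nonzero vector belongs to $\mathcal G$ if and
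only if it is annihilated by an $M$-dimensional space of such $\gamma$ on
which $\eta\ge0$.  Indeed, $\gamma\mapsto u$ is injective on such a space,
which therefore has a basis $f_i-\sum_kZ_{ik}f^\dagger_k$ with $\|Z\|\le1$.
These operators annihilate a common vector, so they anticommute.  This makes
$Z$ antisymmetric, and the vector is then a multiple of $|Z\rangle$.  The
converse is immediate.

If $\gamma$ annihilates $v$, then $\gamma(s)=e^{-sX}\gamma e^{sX}$ annihilates
$e^{-sX}v$.  For $X=K(A)+\Pi(B)+i\Pi(B')$ the equation
$\dot\gamma=[\gamma,X]$ reads
\[
 \dot u=A^Tu+(\bar B+i\bar B')w,\qquad \dot w=-Aw-(B+iB')u ,
\]
and therefore
\begin{equation}
 \dot\eta=2\re\,(u^\dagger A^Tu+w^\dagger Aw)-4\im\,(w^\dagger B'u).
\end{equation}
This is nonnegative if $B'=0$ and $A+A^\dagger\ge0$.  It is also nonnegative
for $X=Y$ elementary, because then $A$ projects on two modes and $B'$ is a
matrix of norm one on the same modes.  Writing
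$e^{-zY}=e^{-(\re z)Y}e^{-i(\im z)Y}$ completes the proof of (A).

We call a linear functional $\phi$ on Fock space \emph{zero-free} if it does
not vanish on $\mathcal G$.  The vacuum amplitude is zero-free.  So is the
overlap with $|Z'\rangle$ when $\|Z'\|<1$.  To see this, bring $Z'$ to its
normal form with $2\times2$ blocks of moduli $\tanh s_k$.  Then
$|Z'\rangle\propto e^{\Pi(B)}|0\rangle$, where $B$ has blocks of moduli $s_k$,
and (A) applies.

\subsection{Two inequalities}

Let $\phi$ be zero-free, let $v\in\mathcal G$, and put
$\av{O}=\phi(Ov)/\phi(v)$.

\emph{(B) For every normalized mode $f$ and all $Y,Y'\in\mathcal C$,}
\begin{align}
 \re\av{f^\dagger f}&\le\tfrac12,\label{ineq1}\\
 \re\av{YY'}&\ge-\im\av{Y}\,\im\av{Y'} .\label{ineq2}
\end{align}

The operator $1-(1-\zeta)f^\dagger f$ multiplies one row and one column of $Z$
by $\zeta$, so it preserves $\mathcal G$ for $|\zeta|\le1$.  Hence
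$1-\av{f^\dagger f}+\zeta\av{f^\dagger f}$ has no zero in the closed unit
disc, which gives (\ref{ineq1}).

Inequality (\ref{ineq2}) is a version of the familiar criterion for stable
polynomials of degree one in each of two variables (see e.g.\
Ref.~\onlinecite{Wei}).  Both sides are real bilinear, so we may take $Y$ and
$Y'$ elementary.  Put $X=Y-i\im\av Y$ and $p=-\av X\in\mathbb R$, and define
$X'$, $p'$ in the same way.  For $\re z>0$ the operator $z-Y=ze^{-Y/z}$
preserves $\mathcal G$ by (A), and hence so does $z-X$.  Thus $z+p\ne0$ for
$\re z>0$, which means $p\ge0$.  Moreover
\[
 \av{(z-X)(z'-X')}=zz'+pz'+p'z+\av{XX'}\ne0
 \qquad(\re z,\ \re z'>0).
\]
If $\re\av{XX'}$ were negative, a small real $z>0$ would give a zero
$z'=-(p'z+\av{XX'})/(z+p)$ with positive real part.  Therefore
$\re\av{XX'}\ge0$, and this is (\ref{ineq2}).

\subsection{Absence of zeros}

We can now prove the central statement.

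\emph{(C) If $H$ is admissible and $\phi$ is zero-free, then
$\phi_\beta(v)=\phi(e^{-\beta H}v)$ is zero-free for all $\beta\ge0$.  In
particular}
\begin{equation}
 \langle Z'|e^{-\beta H}|Z\rangle\ne0\qquad
 \text{\emph{for }}\|Z'\|<1,\ \|Z\|\le1 .
\label{LY}
\end{equation}

We follow the minimal modulus
\[
 \mu(\beta)=\min\{|\phi_\beta(v)|:\ v\in\mathcal G,\ \|v\|=1\}.
\]
The minimum is taken over a compact set, so $\mu(0)>0$ and $\mu$ is locally
Lipschitz.  Suppose that $\mu(\beta)>0$.  Choose a minimizer $v$ and form
$\av{\,\cdot\,}$ with $\phi_\beta$ and $v$.  We claim that $\re\av H\le C$,
with a constant $C$ that does not depend on $\beta$ or $v$.

Consider first $X=K(A)+\Pi(B)$.  By (A), the function
$\ln|\phi_\beta(e^{-sX}v)|-\ln\|e^{-sX}v\|$ on $s\ge0$ is minimal at $s=0$.
Its derivative there is nonnegative, which gives $\re\av X\le\|X\|$.

Next let $Y\in\mathcal Y$.  The function
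$\ln|\phi_\beta(e^{isY}v)|-\ln\|e^{isY}v\|$ on the whole real line is minimal
at $s=0$.  At this point the first logarithm has the derivatives $-\im\av Y$
and $\re(\av Y^2-\av{Y^2})$.  The second one has the derivatives
$-\im(v,Yv)$ and
\[
 \|Yv\|^2-\re(v,Y^2v)-2[\im(v,Yv)]^2\ge-3\|Y\|^2 .
\]
The conditions for a minimum therefore imply
\begin{equation}
 |\im\av Y|\le\|Y\|,\qquad
 \re\av{Y^2}\le(\re\av Y)^2+3\|Y\|^2 .
\label{min}
\end{equation}

The quantity $\re\av Y$ can be arbitrarily large when $\mu$ is small, so
(\ref{min}) cannot be applied to all the squares in (\ref{adm}).  However, a
real orthogonal transformation of $Y_1,\dots,Y_N$ preserves both
$\sum_kY_k^2$ and the Lorentz property.  We choose it, depending on $v$, such
that
\[
 \re\av{Y_k}=0\qquad\text{for all }k\ge2 .
\]
With $Y_\pm=Y_0\pm Y_1\in\mathcal C$ we have
\[
 -Y_0^2+\sum_{k\ge1}Y_k^2=-\tfrac12(Y_+Y_-+Y_-Y_+)+\sum_{k\ge2}Y_k^2 .
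\]
Applying (\ref{ineq2}) to the first term and then (\ref{min}) yields
\begin{equation}
 \re\Big\langle-Y_0^2+\sum_{k\ge1}Y_k^2\Big\rangle
 \le\|Y_+\|\,\|Y_-\|+3\sum_{k\ge2}\|Y_k\|^2 .
\end{equation}
The right hand side is bounded uniformly over the orthogonal group.  Summing
over the families proves the claim.

Finally, $|\phi_{\beta'}(v)|-\mu(\beta')$ is nonnegative and vanishes at
$\beta'=\beta$.  Wherever $\mu$ is positive and differentiable it follows that
$\dot\mu=-\mu\re\av H\ge-C\mu$.  Hence $\mu(\beta)\ge\mu(0)e^{-C\beta}>0$, and
(C) is proved.  The constant $C$ grows with the system size, but it enters
none of the bounds below.

To pass to traces we add spectator modes $\tilde f_i$ and put
$|\Phi_r\rangle=\exp(r\sum_if^\dagger_i\tilde f^\dagger_i)|0\rangle$.  This is
a Gaussian state with $\|Z\|=|r|$.  For even operators $O$ on the original
modes one has
$\langle\Phi_{\bar r}|O|\Phi_1\rangle=\Tr(r^{\mathcal N}O)$.  Since $H$ remains
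admissible in the enlarged space,
\begin{equation}
 \Tr\left(r^{\mathcal N}e^{-\beta H}\right)\ne0\qquad(|r|<1).
\label{trace}
\end{equation}
We use this in three ways.
\begin{itemize}
\item[(C1)] Take $\phi=\langle\Phi_r|e^{-\beta H}$ and $v=\Phi_1$ in (B), and
let $r\to1$.  This shows that (\ref{ineq1}) and (\ref{ineq2}) hold for
$\av O=\Tr(e^{-\beta H}O)/\Tr e^{-\beta H}$, provided that the denominator is
nonzero.
\item[(C2)] Let $H(z)=zH_1+H_2$, where $H_1=K(A_1)$ with $A_1>0$, and $H_2$ is
admissible and Hermitian.  Then $\mathcal Z_\beta(z)=\Tr e^{-\beta H(z)}$ has
no zeros for $\re z>0$.  Indeed, $H(z)$ is admissible there, so by Hurwitz's
theorem the limit $r\to1$ of (\ref{trace}) is either zero-free or identically
zero.  It is positive for real $z$.
\item[(C3)] If $H$ is admissible and Hermitian, with ground state projector
$\hat P_0$, then $\langle0|\hat P_0|0\rangle>0$.  To see this, divide
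(\ref{trace}) by $\Tr e^{-\beta H}$ and let $\beta\to\infty$.  The limit is
proportional to $\Tr(r^{\mathcal N}\hat P_0)$ and equals one at $r=1$.  By
Hurwitz's theorem it does not vanish at $r=0$.
\end{itemize}

\subsection{Consequences for the spectrum}

Let $H_1$ and $H_2$ be as in (C2), and let $E_0$ and $E_0^{(0)}$ be the ground
state energies of $H_1+H_2$ and $H_1$.  Let $\mathcal K$ be a subspace which
is invariant under both $H_1$ and $H_2$.  Denote the levels of $H_1+H_2$ and
$H_1$ in $\mathcal K$ by $E_1\le E_2\le\dots$ and
$E^{(0)}_1\le E^{(0)}_2\le\dots$, respectively.

\emph{(D) For every $k\le\dim\mathcal K$,}
\begin{equation}
 \sum_{i=1}^k(E_i-E_0)\ \ge\ \sigma_k\equiv
 \sum_{i=1}^k\big(E^{(0)}_i-E^{(0)}_0\big).
\label{major}
\end{equation}

The proof adapts the subharmonicity argument for Lee--Yang systems which goes
back to Refs.~\onlinecite{PL,GRS}.  Let $e(z)$ be the smallest real part of an
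eigenvalue of $H(z)$.  By (C2) the functions
$-\beta^{-1}\ln\mathcal Z_\beta(z)$, chosen real on the real axis, are
holomorphic for $\re z>0$.  For $\beta\ge1$ their real parts are bounded below,
locally uniformly in $z$.  On the positive axis they converge as
$\beta\to\infty$.  By Vitali's theorem they converge in the whole half plane to
a holomorphic function.  On the other hand
$\limsup_\beta\beta^{-1}\ln|\mathcal Z_\beta(z)|=-e(z)$, because the
eigenvalues with real part $e(z)$ contribute $e^{-\beta e(z)}$ times a nonzero
trigonometric polynomial in $\beta$.  Hence $e(z)$ is harmonic for $\re z>0$.

Let $S_k(z)$ be the sum of the $k$ smallest real parts of eigenvalues of
$H(z)$ in $\mathcal K$.  Then $-S_k(z)$ is the logarithm of the spectral
radius of the $k$-th exterior power of $e^{-H(z)}|_{\mathcal K}$.  The
logarithm of the spectral radius of a holomorphic matrix function is
subharmonic \cite{Ves}.  Consequently
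\[
 \psi(z)=S_k(z)-k\,e(z)-\sigma_k\re z
\]
is superharmonic for $\re z>0$.  It is continuous up to the imaginary axis,
where it is nonnegative because $S_k\ge ke$.

The function $\psi$ is also bounded.  Since $zH_1$ is normal, the eigenvalues
of $zH_1+sH_2$ with $0\le s\le1$ stay in discs of radius $\|H_2\|$ around those
of $zH_1$.  By continuity in $s$, the eigenvalues of $H(z)$ and of $zH_1$ can
be matched within the distance $2^{M+1}\|H_2\|$, independently of $z$.  The
same holds in $\mathcal K$.  The Phragm\'en--Lindel\"of principle now gives
$\psi\ge0$ in the half plane, and $\psi(1)\ge0$ is (\ref{major}).

Choosing $\mathcal K$ to be the whole Fock space and $k=2$, we find that
$H_1+H_2$ has a unique ground state, with a gap at least equal to the smallest
eigenvalue of $A_1$.  For $H_1=h\mathcal N+{\rm const}$ this is the gap $h$
announced in the Introduction.  It is attained for $H_2=0$.

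%=====================================================================
\section{Exact results for the phase diagram}
\label{sec:phase}

\subsection{Phase diagram for $t_\perp>\nu t_\parallel$}

In the wedge (\ref{wedge}) and for $\Delta>0$ we may apply (D) with $H_1=H_0$
and $H_2=\sum_xW(x)$.  Besides the whole Fock space we can take for
$\mathcal K$ the sectors of fixed fermion parity, of fixed $S^z$, or of fixed
charge $Q$.  Here $Q$ is half the number of electrons counted from half
filling.  Each band excitation costs at least $\Delta$ and carries
$|Q|=|S^z|=\frac12$.  The case $k=1$ shows that the ground state has even
parity and $Q=S^z=0$.  The case $k=2$ in the even sector then bounds the gap
to the next even state.  This gives our main result.

\emph{Let $V\ge0$, $2U+V\ge0$ and $\Delta=2t_\perp-2\nu t_\parallel>0$.  For
every $L$ the SZH Hamiltonian has a unique ground state in the full Fock
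space.  This state is half filled, and every other eigenstate satisfies}
\begin{equation}
 E-E_0\ge
 \begin{cases}
  \Delta&\text{\emph{for an odd number of electrons,}}\\
  2\Delta&\text{\emph{for an even number of electrons,}}
 \end{cases}
\label{gap}
\end{equation}
\emph{as well as $E-E_0\ge2\Delta\max(|Q|,|S^z|)$.}

On a bipartite graph the ground state is an $SO(5)$ singlet, since it is
nondegenerate.  The proof allows $U$ and $V$ to vary from rung to rung within
the wedge.

Scaling $(U,V)$ to zero, or $t_\parallel$ to zero, does not leave the region of
validity of (\ref{gap}).  The band insulator and the strong coupling rung
singlet phase are therefore joined by paths along which the gap never falls
below $\Delta$, uniformly in $L$.  In particular, neither a separate quartet
phase nor any other transition occurs in the wedge.

For the periodic ladder (\ref{gap}) is an equality at $U=V=0$ when $L$ is
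even, so the threshold $t_\perp>2t_\parallel$ cannot be lowered uniformly in
the wedge.  The edge $2U+V=0$ is also sharp for this bound.  In phase $I$, with
$\delta=-(2U+V)>0$, the two lowest singlets of an isolated rung are separated
by $(\delta^2+16t_\perp^2)^{1/2}-\delta$, which is less than
$2\Delta=4t_\perp$.

\subsection{Correlation functions}

Under the same assumptions, and for $t_\parallel>0$, define $\kappa>0$ by
\begin{equation}
 \cosh\kappa=\frac{t_\perp}{\nu t_\parallel}.
\end{equation}
\emph{At every temperature, including zero, and for rungs $x,y$ at graph
distance $r\ge1$,}
\begin{align}
 |\av{c^\dagger_\sigma(x)c_\sigma(y)}|,\
 |\av{c^\dagger_\sigma(x)d_\sigma(y)}|&\le\frac1{2\cosh\kappa r},
\label{green}\\
 |\av{n^a(x)\,n^a(y)}|&\le\frac1{\cosh2\kappa r},\qquad a=1,\dots,5 .
\label{super}
\end{align}

To prove this we combine (C1) with an imaginary gauge transformation of the
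Combes--Thomas type \cite{CT}.  Let $\rho(x')$ be either the electron number or
$2S^z$ on rung $x'$.  Put $R=\exp[\sum_{x'}\theta_{x'}\rho(x')]$ with
$\theta_{x'}=\kappa\,{\rm dist}(x',x)$.  This operator commutes with all $W$ and
$T$, and it multiplies the hopping amplitudes by
$e^{\pm(\theta_{x'}-\theta_{x''})}$.  In the Hermitian part of the
single-particle matrix these factors become
$\cosh(\theta_{x'}-\theta_{x''})\le\cosh\kappa$.  The Hermitian part is thus at
least $2t_\perp-2\nu t_\parallel\cosh\kappa=0$, and $RHR^{-1}$ is admissible.
It has the same partition function as $H$.  By (C1), the inequalities (B) hold
for $\av O_R=\av{R^{-1}OR}$.

For (\ref{green}) take $\rho$ to be the electron number and
$f=[f_\alpha(x)\pm f_\alpha(y)]/\sqrt2$.  Since $H$ is a real matrix,
(\ref{ineq1}) becomes
\[
 \tfrac12\av{f^\dagger_\alpha(x)f_\alpha(x)+f^\dagger_\alpha(y)f_\alpha(y)}
 \pm\cosh(\kappa r)\av{f^\dagger_\alpha(x)f_\alpha(y)}\le\tfrac12 .
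\]
The first term is nonnegative, so $\av{a_\sigma^\dagger(x)a_\sigma(y)}$ and
$\av{b_\sigma^\dagger(x)b_\sigma(y)}$ are bounded in modulus by
$1/(2\cosh\kappa r)$.  Mixed terms $\av{a^\dagger b}$ vanish by the symmetry
which exchanges the legs.  This proves (\ref{green}).

For (\ref{super}) take $Y=T(x)+in^a(x)$ and $Y'=T(y)\pm in^a(y)$, which lie in
$\mathcal C$ by (\ref{cone}).  We use the electron number as $\rho$ for $a=1$,
and $2S^z$ for $a=2$.  In both cases $n^a$ is the sum of a real operator which
raises $\rho$ by two and its adjoint.  Conservation of the total $\rho$ implies
that $\av Y_R=\av{T(x)}$ is real, and (\ref{ineq2}) becomes
\[
 \av{T(x)T(y)}\mp\cosh(2\kappa r)\av{n^a(x)n^a(y)}\ge0 .
\]
Since $\|T\|=1$, this proves (\ref{super}) for $a=1,2$.  The other components
follow from charge and spin rotations.

The rate $\kappa$ is the best one that holds for all couplings and
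temperatures.  In the infinite free ladder the decay rate of the Green function
is set by the poles of the Fermi function.  At low temperature these approach
the solution $k=i\kappa$ of $t_\perp=2t_\parallel\cos k$.  The bounds also hold
on the ray $V=-2U$ which separates the phases $I$ and $II$.  The divergence of
the correlation length found there by FS is thus a property of the variational
states and not of the model.

\subsection{Staggered fields}
\label{sec:stag}

Now let $t_\perp$ and $t_\parallel$ be arbitrary, and let the graph be
bipartite with sublattice signs $\epsilon_x=\pm1$.  We divide the half plane
$U+2V\ge0$ into three sectors.  To each we assign an order parameter $O$ and a
generator $G$:
\[
\begin{array}{lll}
 V\le0:&O=n^4\ \text{(N\'eel order)},&G=m,\\
 V\ge0,\ 2U+V\ge0:\quad&O=j\ \text{(staggered current)},&G=q,\\
 2U+V\le0:&O=q\ \text{(charge density wave)},\quad&G=j .
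\end{array}
\]
\emph{For $U+2V\ge0$ the partition function of
$H-h\sum_x\epsilon_xO(x)$ has no zeros with $\re h\ne0$.  For real $h\ne0$ the
ground state is unique and the gap is at least $|h|/2$.}

We rotate the pseudospins by $e^{\pm i\pi G/2}$, with opposite signs on the two
sublattices.  For each spin direction the axis of $G$ is perpendicular to those
of $T$ and $O$.  The overall sign can therefore be chosen such that
$-\epsilon_xO(x)\to T(x)$, and then $T(x)\to\pm O(x)$.  The hopping between
rungs acquires the leg matrix $\pm i\sigma^y$ or $\pm i\sigma^z$, so it connects
$a$ only with $b$.  Thus $H_0$ turns into a pure pairing term $\Pi(B)$, and the
field turns into $K(h/2)$.

By (\ref{squares}) the rotation exchanges two even states, up to phases, and
fixes the other six.  The exchanged pairs are $|+\rangle,|t\rangle$ in the first
sector, $|+\rangle,|-\rangle$ in the second and $|\Omega\rangle,|-\rangle$ in the
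third.  In the second sector $W$ is therefore unchanged.  In the first and the
third sector, respectively, we have
\begin{align}
 W&=\tfrac23(U+2V)F_7-2V(\hat P_++\hat P_--2\hat P_\Omega)\nonumber\\
  &\to\tfrac23(U+2V)F_7-2V(m^2+q^2-2T^2),\\
 W&=\tfrac23(U+2V)F_3-\tfrac23(2U+V)(2\hat P_\Omega-\hat P_+-\hat P_-)
 \nonumber\\
  &\to\tfrac23(U+2V)F_3-\tfrac23(2U+V)(j^2+q^2-2T^2).
\end{align}
For $G'=m,q,j$ the operator
$G'^2-T^2=-\frac12[(T+iG')^2+(T-iG')^2]$ is admissible by (\ref{cone}), using
Lorentz families with $Y_1=0$.  Hence the rotated $H$ is admissible in all three
sectors.  The statement follows from (C2) and (D) for $\re h>0$, and from the
inverse rotation for $\re h<0$.

\subsection{The line $V=-2U$}

For $V=-2U>0$ the interaction is $W=VF_3$.  It is invariant under pseudospin
rotations (see also Ref.~\onlinecite{FMS}), so $H$ conserves the number
$\mathcal N$ of band excitations.  The product state $|{\rm BI}\rangle$ is then an
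exact eigenstate, and we measure energies from it.  For the periodic ladder with
even $L\ge4$ we now determine when it is the ground state.

Let $\Xi=\sum_{x,\sigma}\epsilon_xa^\dagger_\sigma(x)b_\sigma(x)$.  The vector
$\Xi|{\rm BI}\rangle$ has squared norm $2L$.  It lies in the invariant subspace
spanned by the spin singlet pairs
$|k\rangle=2^{-1/2}\sum_\sigma a^\dagger_{k\sigma}b_{k+\pi,\sigma}|{\rm
BI}\rangle$.  The interaction energy of such a pair is $5V/2$ on different rungs
and zero on the same rung.  In this subspace, therefore,
\[
 \langle k|H|k'\rangle=\left(4t_\perp+\tfrac52V-8t_\parallel\cos k\right)
 \delta_{kk'}-\frac{5V}{2L}.
\]
The lowest eigenvalue is $4(t_\perp-t_c)$.  Here
$t_c=\frac14(\lambda-\frac52V)$, and $\lambda>8t_\parallel$ solves
$\frac{5V}{2L}\sum_k(\lambda-8t_\parallel\cos k)^{-1}=1$.  For $L\to\infty$ this
gives
\begin{equation}
 t_c=\tfrac18\left(\sqrt{25V^2+256\,t_\parallel^2}-5V\right).
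\label{tc}
\end{equation}
\emph{The state $|{\rm BI}\rangle$ is a ground state if and only if
$t_\perp\ge t_c$.  For $t_\perp>t_c$ it is the only one, and the gap in the even
sector is exactly $4(t_\perp-t_c)$.}

For $t_\perp<t_c$ the bound pair has negative energy.  It remains to exclude
states of negative energy with more particles at $t_\perp=t_c$.  We use real
zeros to compare the particle sectors, as was done for spin systems in
Ref.~\onlinecite{Wei}.  Consider the states
\[
 |\zeta\rangle=e^{\zeta\Xi}|{\rm BI}\rangle\propto\prod_{x,\sigma}
 \left[(1+\epsilon_x\zeta)c^\dagger_\sigma(x)
 +(1-\epsilon_x\zeta)d^\dagger_\sigma(x)\right]|{\rm empty}\rangle .
\]
In the rotated modes of Section \ref{sec:stag} with $O=q$, the Hamiltonian is
admissible and the vacuum is the charge density wave $|\zeta=1\rangle$.  In these
modes $|\zeta\rangle$ is Gaussian with $\|Z\|=|1-\zeta|/|1+\zeta|$.

Since $\mathcal N$ is conserved,
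$\langle\bar\zeta'|e^{-\beta H}|\zeta\rangle=F(\zeta\zeta')$ is a polynomial in
the product $\zeta\zeta'$, with $F(0)=1$.  By (\ref{LY}) it does not vanish for
$\re\zeta,\re\zeta'>0$.  All zeros of $F$ are therefore real and negative, and
$F(\zeta)=\prod_i(1+w_i\zeta)$ with $w_i>0$.  At $t_\perp=t_c$ we have
\[
 \sum_iw_i=\langle{\rm BI}|\Xi^\dagger e^{-\beta H}\Xi|{\rm BI}\rangle\le2L ,
\]
so that $F(1)\le e^{2L}$ for all $\beta$.  By (C3) the state $|\zeta=1\rangle$
overlaps the ground space, and hence $H\ge0$ at $t_\perp=t_c$.  For larger
$t_\perp$ it follows that $H\ge2(t_\perp-t_c)\mathcal N$.  The bound pair
attains this value, which completes the proof.

%=====================================================================
\section{Summary and Outlook}
\label{sec:sum}

We have extended the fermionic Lee--Yang theorem to interactions built from
Lorentz families with any number of components, and we have shown that such
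interactions cannot reduce the gap of a positive number-conserving free
Hamiltonian.  For the SZH ladder with $t_\perp>2t_\parallel$ this replaces the
variational phase diagram of FS in the wedge $V\ge\max(0,-2U)$ by a proof.  The
wedge is one gapped phase, with bounds on the gap and on the correlations that
hold at every coupling strength.  The same is true for the bilayer when
$t_\perp>4t_\parallel$.  On the edge $V=-2U$ the ground state is a product state
down to the exact critical line (\ref{tc}), which lies below
$t_\perp=2t_\parallel$.

Outside the wedge our results require a staggered field, and for $U+2V<0$ the
method gives no information.  In particular, it does not decide the nature of
the superspin phase, or whether the quartet region of FS is a distinct phase
where it lies outside the wedge.  For $t_\perp\le2t_\parallel$ and $V\ne-2U$ the
gap at zero field also remains open.

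\appendix
%=====================================================================
\section{The pairing matrices}
\label{app:pair}

In the band basis we have
\[
 j=-\tfrac i2(a^\dagger b-b^\dagger a),\qquad
 q=\tfrac12(a^\dagger b+b^\dagger a),\qquad
 m=-\tfrac i2(a^\dagger\sigma^zb-b^\dagger\sigma^za),
\]
\[
 \vec S_c-\vec S_d=\tfrac12(a^\dagger\vec\sigma\,b+b^\dagger\vec\sigma\,a),\qquad
 D^\dagger=b^\dagger_\uparrow b^\dagger_\downarrow
 -a^\dagger_\uparrow a^\dagger_\downarrow .
\]
Each operator $G$ in (\ref{cone}) is therefore of the form $\frac12\Pi(B)$ with
\begin{equation}
 B=\begin{pmatrix}-i\chi\sigma^y&X\\-X^T&-i\bar\chi\sigma^y\end{pmatrix}.
\end{equation}
The entries are as follows.
\begin{itemize}
\item For $G=e_0j+\sum_ae_an^a$, $\chi=e_1+ie_5$ and
$X=-ie_0+e_2\sigma^x+e_3\sigma^y+e_4\sigma^z$.
\item For $G=e_0j+e_1q$, $\chi=0$ and $X=e_1-ie_0$.
\item For $G=\pm m$, $\chi=0$ and $X=\mp i\sigma^z$.
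\end{itemize}
In all cases $\sum_{i<k}|B_{ik}|^2=2|\chi|^2+\Tr X^\dagger X=2$ and
$|\Pf B|=\big||\chi|^2-\det X\big|=1$.  A unitary change of the four modes
brings $B$ to a normal form with two $2\times2$ blocks of moduli
$\lambda_1,\lambda_2$, and it leaves $T$ unchanged.  From
$\lambda_1^2+\lambda_2^2=2$ and $\lambda_1\lambda_2=1$ we get
$\lambda_1=\lambda_2=1$.  Hence $T+iG$ is half the sum of two elementary
operators (\ref{elem}), which proves (\ref{cone}).

%=====================================================================
\section{Relation to products of two bilinears}
\label{app:two}

The Hamiltonians of RMZT are quadratic operators plus nonnegative combinations
of terms $-(YY'+{\rm H.c.})$ with $Y,Y'$ elementary.  The part $V\ge U/2$ of the
wedge can be brought into this form.  Its two edges are proportional to the
$SO(5)$ averages of $m^2-T^2$ and of
$-\sum_{\alpha=1,2}(f^\dagger_\alpha f_\alpha-\frac12)
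(f^\dagger_{\alpha+2}f_{\alpha+2}-\frac12)$.  We show that no such representation
in the band modes exists for $V<U/2$, even if $Y$ and $Y'$ extend over many
rungs.

Fix a rung.  Let $\Lambda(O)$ be the expectation value of $O$ in the state which
is $|+\rangle$ on this rung and maximally mixed elsewhere, minus the normalized
trace of $O$.  The state $|+\rangle$ is the equal superposition of the states
with no and with four band excitations.  Therefore $\Lambda$ vanishes on
constants and on bilinears, whereas $\Lambda(H)=U/2-V$.  It suffices to prove
that $\re\Lambda(YY')\ge0$.

The operator (\ref{elem}) factorizes as $(f^\dagger+if')(f+if'^\dagger)$.  Thus
$YY'=\gamma_1\gamma_2\gamma_3\gamma_4$ is a product of four linear forms.  Only
the antisymmetrized product, and only the components on the chosen rung,
contribute to $\Lambda$.  Collect these components in the columns of two
$4\times4$ matrices $u$ and $w$.  The factorization shows that $w=\bar uJ$, where
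$J$ consists of two blocks $-i\sigma^y$.  Wick's theorem for the two diagonal
terms, together with the two cross terms, gives
\begin{equation}
 \Lambda(YY')=\tfrac14\Pf(\bar\Gamma J+J\Gamma)\pm\tfrac12\det u
 \pm\tfrac12\det w,\qquad\Gamma=u^\dagger u .
\end{equation}
The signs will not matter.  Since the determinant is log-concave on positive
matrices,
\[
 \Pf(\bar\Gamma J+J\Gamma)^2=\det(\Gamma+J^{-1}\bar\Gamma J)\ge16\det\Gamma .
\]
The Pfaffian equals $4$ at $\Gamma=1$, so by continuity it is nonnegative for all
$\Gamma\ge0$.  It is therefore at least $4|\det u|=4|\det w|$, and
$\re\Lambda(YY')\ge0$ follows.

%=====================================================================
\end{document}
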